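# Asymptotic distribution of the maximum likelihood estimator in the large spiked tensor model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tensor of order $p\ge3$ that is the sum of a rank-one signal of fixed strength and noise with independent entries. We determine the joint limit law of the maximal value of the Gaussian likelihood criterion and of linear forms of its maximizer. The result holds for every signal direction and for every signal strength above the threshold at which the maximizer becomes informative. The fluctuations consist of an explicit linear function of the noise, a Gaussian variable and a deterministic shift. They agree with the Gaussian case for all noise laws if and only if the signal is delocalized. As an application, we obtain confidence intervals for the strength and the coordinates of the signal down to the threshold.

## 1. Introduction

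Data indexed by three or more coordinates arise from higher moments of latent variable models, from multiway experiments and from hypergraphs. The basic model for extracting a direction from such an array is tensor PCA [14]. One observes

$$
Y=\lambda\, v^{\otimes p}+N^{-1/2}W\in(\mathbb R^N)^{\otimes p},\tag{1.1}
$$

where $v$ is an unknown unit vector, $\lambda>0$, and $W$ has independent standardized entries. The natural statistics are

$$
\hat\ell=\max_{|x|=1}\langle Y,x^{\otimes p}\rangle\qquad\text{and}\qquad \hat x\in\operatorname*{argmax}_{|x|=1}\langle Y,x^{\otimes p}\rangle .\tag{1.2}
$$

For even $p$ we choose the sign so that $\langle\hat x,v\rangle\ge0$. When $W$ is Gaussian, $\hat x$ is the maximum likelihood estimator, and we keep this name for other noise laws.

For $p=2$, the pair (1.2) is the top eigenpair of a deformed Wigner matrix, and its fluctuations are well understood. For $p\ge3$ it solves a nonconvex problem with exponentially many critical points [3], and no determinant identity expresses it through a resolvent of the noise. This paper finds its limit distribution when $\lambda$ is fixed and $N\to\infty$.

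### 1.1. Related works

For matrices, Capitaine, Donati-Martin and Féral [4] discovered that the limit law of an outlier can depend on the whole distribution of the entries. Knowles and Yin [10] treated arbitrary spike directions, and Bao, Ding and Wang [1] treated singular vectors. Lin, Pan, Zhao and Zhou [12] obtained the joint law of the outliers of signal-plus-noise matrices with anisotropic noise. Their method is our starting point. Kunisky [11] has recently proposed conjectures for correlated Gaussian noise.

For tensors at fixed $\lambda$, the known results are laws of large numbers. Jagannath, Lopatto and Miolane [9] found the threshold $\lambda_c$ and the limits of $\hat\ell$ and $|\langle\hat x,v\rangle|$ for Gaussian noise. Goulart, Couillet and Comon [7] and Seddik, Guillaud and Couillet [17] derived such limits by Gaussian integration by parts, under hypotheses on a sequence of critical points. Xiang and Zhang [21] extended that approach to non-Gaussian noise. Sawhney and Sellke [16] proved first-order universality for spherical spin glasses under minimal moment assumptions, with an extension to tensor PCA.

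Limit distributions for tensor estimators were obtained by Huang, Huang, Yang and Cheng [8] and by Xia, Zhang and Zhou [20]. In the normalization (1.1), these results require $\lambda\to\infty$, so that the estimator is consistent. For Gaussian spherical spin glasses without a spike, Chen and Sen [6] proved a central limit theorem for the ground state energy of even models in an external field. Subag and Zeitouni [18] described the extremes of pure models. We know of no earlier limit law for (1.2) with $p\ge3$ and fixed $\lambda>\lambda_c$, even for Gaussian noise.

### 1.2. Overview of results

Let $\ell$ and $q$ be the limits of $\hat\ell$ and $\langle\hat x,v\rangle$. We prove that, for deterministic $s\in\mathbb R$ and $w\in\mathbb R^N$,

$$
\sqrt N\big[s(\hat\ell-\ell)+\langle w,\hat x-qv\rangle\big]=\Theta+\Phi+\mathcal L .
$$

Here $\Theta$ is linear in $W$, $\mathcal L$ is deterministic, and $\Phi$ is asymptotically Gaussian. We compute the joint characteristic function of $\Phi$ and $\Theta$.

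The form of this statement and its central idea come from [12]. One chooses $\Theta$ so that its derivative in each noise entry is the deterministic approximation of the derivative of the statistic. The remainder then depends weakly on every entry, and can be expanded in cumulants with the weight $\mathrm e^{\mathrm i\Theta}$ left in place. In [12] the approximation comes from a local law for the resolvent. We replace it by an isotropic law for the optimization problem itself, which describes its response to a small linear field. We also prove that the landscape is strongly concave around its maximizer for non-Gaussian noise.

Section 2 states the results and Section 3 applies them to inference. Section 4 proves the main theorem from two auxiliary propositions, whose proofs are given in the Supplementary Material below.

**Notation.** We write $\mathbb S$ for the unit sphere of $\mathbb R^N$, $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\circ$ for the entrywise product. Put $P(x)=x^{\otimes p}$ and $\mathbf u=N^{-1/2}(1,\dots,1)$. For $I=(i_1,\dots,i_p)$, let $x_I=x_{i_1}\cdots x_{i_p}$ and $\partial_I=\partial/\partial W_I$. Constants $c,C>0$ do not depend on $N$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. All estimates are uniform in $v$, in bounded deterministic test vectors, and in noise laws with given moment bounds.

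## 2. Main results

### 2.1. Assumptions

**Assumption 1.** The entries $W_I$ are independent and real, with $\mathbb EW_I=0$, $\mathbb EW_I^2=1$ and $\mathbb E|W_I|^k\le C_k$ for all $k$. They have common third and fourth cumulants $\kappa_3$ and $\kappa_4$.

**Assumption 2.** The order $p\ge3$ and the strength $\lambda$ are fixed, $v\in\mathbb S$ is deterministic, and

$$
\lambda>\lambda_c:=\sup\Big\{\lambda'\ge0:\ \sup_{0\le t<1}\big[\lambda'^2t^p+t+\log(1-t)\big]\le0\Big\}.
$$

Let $q=q(\lambda)\in(0,1)$ be such that $q^2$ maximizes the expression in square brackets at $\lambda'=\lambda$. Then $q^2$ is the larger of the two roots of $p\lambda^2t^{p-2}(1-t)=1$, so $q^2>(p-2)/(p-1)$. Set

$$
r=\sqrt{1-q^2},\qquad \Delta=1-(p-1)r^2>0,\qquad \ell=\ell(\lambda)=\lambda q^p+\sqrt p\,r .
$$

The functions $q$ and $\ell$ are smooth and strictly increasing, and $\ell'=q^p$. We use the following result of [9]: *if $W$ is Gaussian and $\lambda>\lambda_c$, then*

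$$
\hat\ell\to\ell\quad\text{and}\quad|\langle\hat x,v\rangle|\to q\quad\text{in probability.}\tag{2.1}
$$

That paper also shows that the overlap tends to zero for $\lambda<\lambda_c$.

### 2.2. Asymptotic distribution of the estimator

We begin with the first-order statement for general noise.

**Proposition 2.1** (first-order limits). *Under Assumptions 1 and 2, the estimator $\hat x$ is unique w.o.p. For every $\varepsilon>0$ and deterministic $w\in\mathbb S$, w.o.p.*

$$|\hat\ell-\ell|+|\langle w,\hat x-qv\rangle|\le\varepsilon .$$

To describe the fluctuations, put

$$
\chi_0=\frac r{\sqrt p},\qquad\chi_1=\frac{\chi_0r^2}{\Delta},\qquad\Pi=\chi_0(\mathrm{Id}-vv^\top)+\chi_1vv^\top .
$$

For $\mathbf s=(s,w)\in\mathbb R\times\mathbb R^N$ and a smooth scalar or tensor valued function $f$ on the open unit ball, define

$$
\Xi_{\mathbf s}=\sqrt N\big[s(\hat\ell-\ell)+\langle w,\hat x-qv\rangle\big],\qquad
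\mathcal D_{\mathbf s}f=s\,f(qv)+\frac{\mathrm d}{\mathrm d\vartheta}f(qv+\vartheta\Pi w)\Big|_{\vartheta=0}.
$$

**Definition 2.2** (asymptotic quantities). For $|a|<1$, let $\chi(a)=\sqrt{(1-|a|^2)/p}$ and

$$
S(a)=\chi(a)\sum_{c=1}^p(a\circ a)^{\otimes(c-1)}\otimes\mathbf u\otimes(a\circ a)^{\otimes(p-c)},
$$

$$
B(a)=3(p-1)(1-|a|^2)\,\langle\mathbf u,a\rangle^2\Big(\sum_ia_i^3\Big)^{p-2}.
$$

Writing $w=w_vv+w_\perp$ with $w_\perp\perp v$, set

$$
\mathcal V^{\mathrm G}_{\mathbf s}=\Big(1-\frac{pr^2}2\Big)s^2+pq\chi_1\,sw_v+\frac{r^4(1+r^2)}{2\Delta^2}\,w_v^2+r^2|w_\perp|^2 .
$$

Finally, for $\mathbf s,\mathbf t\in\mathbb R\times\mathbb R^N$, let

$$
\mathcal L_{\mathbf s}=\frac{\kappa_3}6\mathcal D_{\mathbf s}B,\qquad
\mathcal V_{\mathbf s}=\mathcal V^{\mathrm G}_{\mathbf s}-|\mathcal D_{\mathbf s}P|^2+\frac{\kappa_4}4|\mathcal D_{\mathbf s}S|^2,\qquad
\mathcal W_{\mathbf s\mathbf t}=\frac{\kappa_3}2\langle\mathcal D_{\mathbf s}S,\mathcal D_{\mathbf t}P\rangle .
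$$

**Theorem 2.3** (fluctuations of the estimator). *Suppose that Assumptions 1 and 2 hold. Define*

$$
\Theta_{\mathbf s}=\langle W,\mathcal D_{\mathbf s}P\rangle,\qquad\Phi_{\mathbf s}=\Xi_{\mathbf s}-\Theta_{\mathbf s}-\mathcal L_{\mathbf s}.
$$

*Then, uniformly over deterministic $\mathbf s,\mathbf t$ of bounded norm,*

$$
\mathbb E\,\mathrm e^{\mathrm i(\Phi_{\mathbf s}+\Theta_{\mathbf t})}=\exp\Big(-\frac{\mathcal V_{\mathbf s}}2-\mathcal W_{\mathbf s\mathbf t}\Big)\,\mathbb E\,\mathrm e^{\mathrm i\Theta_{\mathbf t}}+o(1).
$$

Since $\Phi_{\mathbf s}$ and $\Theta_{\mathbf s}$ are linear in $\mathbf s$, the theorem determines the asymptotic joint law of $\hat\ell$ and any fixed number of linear forms of $\hat x$.

**Remark 2.4.** Take $\mathbf s=\mathbf t=(1,0)$, so that $\Xi_{\mathbf s}=\sqrt N(\hat\ell-\ell)$. With $\mu_1=\langle\mathbf u,v\rangle$, $\mu_3=\sum v_i^3$ and $\mu_4=\sum v_i^4$, the formulas become

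$$
\Theta=q^p\langle W,v^{\otimes p}\rangle,\qquad
\mathcal L=\frac{\kappa_3}2(p-1)r^2q^{3p-4}\mu_1^2\mu_3^{p-2},\qquad
\mathcal W=\frac{\kappa_3}2\sqrt p\,r\,q^{3p-2}\mu_1\mu_3^{p-1},
$$

$$
\mathcal V=1-\frac{pr^2}2-q^{2p}+\frac{\kappa_4}4r^2q^{4p-4}\mu_4^{p-1}+O(N^{-1}).
$$

If $v$ is the first coordinate vector, then $\sqrt N(\hat\ell-\ell)$ is asymptotically $q^pW_{1\cdots1}$ plus an independent centered Gaussian variable. Its limit law then determines the law of that entry.

**Remark 2.5.** The shift contains the factor $\mu_3^{p-2}$, so it vanishes for delocalized signals. For matrices this factor is absent, and a third-cumulant shift survives for flat spikes [10, 12].

**Remark 2.6.** We give no rate of convergence and do not treat $\lambda\le\lambda_c$. The theorem concerns the exact maximizer, for which no efficient algorithm is known at fixed $\lambda$.

## 3. Inference for the signal

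Let $\hat\lambda$ solve $\ell(\hat\lambda)=\hat\ell$. By Proposition 2.1 a solution exists w.o.p. Put $\hat q=q(\hat\lambda)$ and $\hat r=\sqrt{1-\hat q^2}$.

**Corollary 3.1.** *Suppose that Assumptions 1 and 2 hold.*

*(i) If $\|v\|_\infty\to0$, then $\mathbb E\,\mathrm e^{\mathrm i\Xi_{\mathbf s}}=\exp(-\mathcal V^{\mathrm G}_{\mathbf s}/2)+o(1)$ for bounded $\mathbf s$. For every deterministic $w\in\mathbb S$ with $\langle w,v\rangle\to0$, both*

$$
\frac{\sqrt N\,\hat q^{\,p}(\hat\lambda-\lambda)}{\sqrt{1-p\hat r^2/2}}\qquad\text{and}\qquad\frac{\sqrt N\,\big(\langle w,\hat x\rangle-\hat q\langle w,v\rangle\big)}{\hat r}
$$

*converge in law to $\mathcal N(0,1)$.*

*(ii) If $\|v\|_\infty\not\to0$ and the entries of $W$ are uniform signs, then $\sqrt N(\hat\ell-\ell)$ has a non-Gaussian subsequential limit.*

*Proof.* In case (i), the quantities $|v\circ v|$, $|v\circ\Pi w|$, $\sum v_i^3$ and $\sum v_i^2(\Pi w)_i$ tend to zero. Hence $\mathcal D_{\mathbf s}S$ and $\mathcal D_{\mathbf s}B$ tend to zero. The entries of $\mathcal D_{\mathbf s}P$ tend to zero uniformly, so $\mathbb E\,\mathrm e^{\mathrm i\Theta_{\mathbf s}}=\exp(-|\mathcal D_{\mathbf s}P|^2/2)+o(1)$. Theorem 2.3 with $\mathbf t=\mathbf s$ gives the first claim. The other two follow from the delta method, since $\ell'=q^p$ and $\sqrt N(\hat q-q)$ is tight.

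In case (ii), pass to a subsequence along which $\mu_4\to\mu>0$ and the variable $\Theta$ of Remark 2.4 converges in law. All moments of $\Theta$ are bounded, so its limit has fourth cumulant $-2q^{4p}\mu^p\ne0$. Since $\kappa_3=0$, the theorem adds an independent Gaussian variable, which leaves this cumulant unchanged. ∎

Thus, for a delocalized signal, $\hat x_j/\hat q\pm z\hat r/(\hat q\sqrt N)$ is an asymptotically exact confidence interval for $v_j$, where $z$ is the appropriate normal quantile. For even $p$ this is understood up to the global sign. Neither this interval nor the one for $\lambda$ requires an estimate of $\kappa_3$ or $\kappa_4$.

## 4. Proof of the main results

Assumptions 1 and 2 are in force from now on.

### 4.1. Isotropic law

Write $m=\langle x,v\rangle$ and $m_-=\max(-m,0)$, and define

$$
H(x)=\langle Y,P(x)\rangle-\mathbb 1_{\{p\text{ even}\}}\,m_-,\qquad
\mathcal F(h)=\max_{x\in\mathbb S}\{H(x)+\langle h,x\rangle\}.
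$$

The penalty only implements our sign convention: $\mathcal F(0)=\hat\ell$, and the maximizers of $H$ are the admissible choices of $\hat x$. The deterministic counterpart of $H$ is

$$
\gamma(a)=\lambda\langle a,v\rangle^p+\sqrt{p(1-|a|^2)},\qquad|a|\le1 .
$$

The equation for $q$ reads $p\lambda q^{p-2}=1/\chi_0$. It gives $\nabla\gamma(qv)=0$ and $-\nabla^2\gamma(qv)=\Pi^{-1}$. We can therefore fix $\delta>0$ with $[q-\delta,q+\delta]\subset(1/\sqrt2,1)$ such that

$$
\gamma(a)\le\ell-c|a-qv|^2\qquad\text{whenever }|\langle a,v\rangle-q|\le\delta .\tag{4.1}
$$

Let $\mathcal F_*(h)$ be the maximum of $\gamma(a)+\langle h,a\rangle$ over this slab of the unit ball. For small $|h|$, the maximizer $a(h)=\mathcal F_*'(h)$ is unique and lies in $\operatorname{span}(v,h)$. It is smooth with bounded derivatives, and $a(0)=qv$, $a'(0)=\Pi$.

**Proposition 4.1** (isotropic law). *There are $c_0,\eta>0$ with the following property. For every $\varepsilon>0$ and every deterministic subspace $U\ni v$ of dimension at most three, w.o.p.*

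*(a) $\max_{x\in\mathbb S}|\langle W,P(x)\rangle|\le(\sqrt p+\varepsilon)\sqrt N$;*

*(b) $H(x)+H(x')+\eta|x-x'|^2\le2\ell+\varepsilon$ for all $x,x'\in\mathbb S$;*

*(c) $|\mathcal F(h)-\mathcal F_*(h)|\le\varepsilon$ for all $h\in U$ with $|h|\le c_0$.*

The proof is in Section S.1.

Fix bounded $\mathbf s=(s,w)$ and $\mathbf t=(t,w')$. Let $\mathcal U$ consist of the $N$ coordinate vectors and of $v$, $w$, $w'$, $\mathbf u$, $v\circ v$ and $v\circ\Pi w$. Let $\mathcal G$ be the set of noise tensors for which (a)–(c) hold with $\varepsilon=\varepsilon_N$ for all $U=\operatorname{span}(v,w,y)$, $y\in\mathcal U$. If $\varepsilon_N\to0$ slowly enough, then $W\in\mathcal G$ w.o.p. On the open $N^{1/4}$-neighborhood $\mathcal G^+$ of $\mathcal G$, the same bounds hold with $\varepsilon_N+2N^{-1/4}$.

We also need a smooth cutoff $\omega$. Convolve the indicator of the $\frac12N^{1/4}$-neighborhood of $\mathcal G$ with a product of one-dimensional bump densities of width $N^{-p}$. Then $0\le\omega\le1$, the support of $\omega$ lies in $\mathcal G^+$, and $\omega=1$ within distance $N^{1/8}$ of $\mathcal G$. Its derivatives of each fixed order are polynomially bounded in $N$. Terms containing a derivative of $\omega$ are therefore negligible in all expectations below.

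**Lemma 4.2** (regularity). *After decreasing $c_0$, the following holds for large $N$, $W\in\mathcal G^+$ and $|h|\le c_0$. The maximizer defining $\mathcal F(h)$ is unique. The function $\mathcal F$ is smooth in $(h,N^{-1/2}W)$, and its derivatives of each fixed order are bounded as multilinear forms.*

*Write $x=\mathcal F'(h)$ for the maximizer, $G=\mathcal F''(h)$ and $T=\mathcal F'''(h)$. Then $Gx=0$. For $h\in\operatorname{span}(v,w)$ with $|h|\le c_0/2$, and for $y\in\mathcal U$, $y'\in\{v,w\}$ and $a=a(h)$,*

$$
\langle y,x-a\rangle=o(1),\qquad\langle y,(G-\mathcal F_*''(h))y'\rangle=o(1),\tag{4.2}
$$

$$
\frac1N\sum_j\big(|G_{jj}-\chi(a)|^2+|T_{jjj}|\big)=o(1).\tag{4.3}
$$

*Proof.* Any maximizer $\hat x$ of $H$ is a subgradient of the convex function $\mathcal F$ at zero. Hence (c) gives $\langle\hat x,v\rangle=q+o(1)$, and $H$ is a polynomial near $\hat x$. By (a) and polarization, the derivatives of this polynomial are bounded on the unit ball. By (b) and (c),

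$$
H(x)\le H(\hat x)-\eta|x-\hat x|^2+o(1)\qquad\text{for all }x\in\mathbb S .
$$

Taylor expansion along geodesics of small fixed length shows that the Riemannian Hessian at $\hat x$ is at most $-\eta$. It is then at most $-\eta/2$ on a cap of fixed radius, and $H\le H(\hat x)-c$ outside that cap.

Both properties persist, with smaller constants, when $|h|$ is small. This proves uniqueness. The Jacobian of the Lagrange equations has a bounded inverse, so the implicit function theorem gives smoothness and the derivative bounds. Differentiating $|x|^2=1$ gives $Gx=0$.

Now restrict $\mathcal F-\mathcal F_*$ to $\operatorname{span}(v,w,y)$. It is uniformly $o(1)$ and has bounded fourth derivatives. By interpolation, its derivatives up to order three are $o(1)$ for $|h|\le c_0/2$. This proves (4.2).

For $z\perp\operatorname{span}(v,w)$ we have $\mathcal F_*''(h)z=\chi(a)z$, and $\mathcal F_*'''(h)[z,z,z]=0$ by reflection symmetry. Let $\zeta_j$ be the length of the projection of the $j$th coordinate vector on $\operatorname{span}(v,w)$. Then $G_{jj}-\chi(a)$ and $T_{jjj}$ are $O(\zeta_j)+o(1)$. Since $\sum\zeta_j^2\le2$, we obtain (4.3). ∎

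Proposition 2.1 follows from (c) and this lemma at $h=0$.

### 4.2. Derivatives with respect to the noise

Let $g_I$ and $K_I$ be the gradient and Hessian of the monomial $x_I$ at the maximizer. The envelope theorem gives $\partial_I\mathcal F=N^{-1/2}x_I$. Differentiating this identity once and twice in $h$, we get

$$
\partial_Ix=N^{-1/2}Gg_I,\qquad\partial_IG=N^{-1/2}\big(T[g_I]+GK_IG\big).\tag{4.4}
$$

In particular $\partial_Ig_I=N^{-1/2}K_IGg_I$, and

$$
\sqrt N\,\partial_I^2\mathcal F=\frac{G[g_I,g_I]}{\sqrt N},\qquad
\sqrt N\,\partial_I^3\mathcal F=\frac{T[g_I,g_I,g_I]+3K_I[Gg_I,Gg_I]}{N}.\tag{4.5}
$$

These formulas apply to our statistic because

$$
\Xi_{\mathbf s}=\sqrt N\,(s+\partial_\vartheta)(\mathcal F-\mathcal F_*)(\vartheta w)\big|_{\vartheta=0},\qquad
\mathcal D_{\mathbf s}f=(s+\partial_\vartheta)f(a(\vartheta w))\big|_{\vartheta=0}.\tag{4.6}
$$

Put $\Psi=\Xi_{\mathbf s}-\Theta_{\mathbf s}$, viewed as a function on $\mathcal G^+$. Let $\Psi_k$ be the tensor with entries $\partial_I^k\Psi$.

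**Proposition 4.3** (derivative estimates). *The following hold uniformly on $\mathcal G^+$.*

*(i) We have $|\Psi_1|\le C$ and $\max_I|\partial_I\Psi|=o(1)$. The inner products of $\Psi_1$ with $\mathcal D_{\mathbf s}P$, $\mathcal D_{\mathbf t}P$ and $\mathcal D_{\mathbf s}S$ are $o(1)$.*

*(ii) There are $\beta_I=\beta_I(W)\ge0$ with $\max\beta_I\le CN^{-1/2}$ and $\sum\beta_I\le CN^{1/2}$ such that*

$$|\partial_I^k\Psi|\le CN^{-(k-2)/2}\beta_I,\qquad2\le k\le5 .$$

*If $W\in\mathcal G$, this bound persists, with the same $\beta_I$, when $W_I$ is changed by at most $N^{1/8}$.*

*(iii) We have $|\Psi_2-\mathcal D_{\mathbf s}S|=o(1)$ and $\sum_I\partial_I^3\Psi=\mathcal D_{\mathbf s}B+o(1)$.*

*Proof.* (i) With $x$ and $G$ evaluated at $h=0$,

$$
\Psi_1=sP(x)+P'(x)Gw-sP(qv)-P'(qv)\Pi w .
$$

This tensor has bounded norm. By (4.2), its inner product with any tensor product of vectors from $\mathcal U$ is $o(1)$. Coordinate tensors are such products. Each of $\mathcal D_{\mathbf s}P$, $\mathcal D_{\mathbf t}P$ and $\mathcal D_{\mathbf s}S$ is a combination of boundedly many such products with bounded coefficients.

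(ii) Work at $h=\vartheta w$ with $|\vartheta|\le\vartheta_0$, a small constant. Since $\partial_Ig_I=N^{-1/2}K_IGg_I$, induction from (4.5) gives

$$\sqrt N\,\partial_I^k\mathcal F=N^{-(k-1)/2}A_k[g_I,g_I],\qquad k\ge2,$$

where $A_2=G$ and $A_{k+1}=\sqrt N\partial_IA_k+A_kK_IG+GK_IA_k$. By Lemma 4.2, these matrices and their $\vartheta$-derivatives have bounded operator norms. Set $\beta_I=N^{-1/2}\sum_{j=0}^2|\partial_\vartheta^jg_I|^2$. Then

$$
|\sqrt N\,\partial_\vartheta^j\partial_I^k\mathcal F|\le CN^{-(k-2)/2}\beta_I,\qquad0\le j\le2 .\tag{4.7}
$$

Clearly $\beta_I\le CN^{-1/2}$. The sum $\sum_I|\partial^j_\vartheta g_I|^2$ is the squared Hilbert–Schmidt norm of the bounded linear map $\partial_\vartheta^jP'(x)$ on $\mathbb R^N$, so it is at most $CN$. Taking $\vartheta=0$ proves the first assertion.

As a function of $W_I$, the vector $(g_I,\partial_\vartheta g_I,\partial_\vartheta^2g_I)$ solves a linear differential equation with coefficients of norm $O(N^{-1/2})$. The last assertion follows from Gronwall's inequality.

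(iii) We first show that, uniformly in $|\vartheta|\le\vartheta_0$ and with $a=a(\vartheta w)$,

$$
\big|(\sqrt N\partial_I^2\mathcal F)_I-S(a)\big|=o(1),\qquad\sum_I\sqrt N\partial_I^3\mathcal F=B(a)+o(1).\tag{4.8}
$$

Write $x_{I\setminus c}$ for the monomial with its $c$th factor removed. Then

$$G[g_I,g_I]=\sum_{c,c'}G_{i_ci_{c'}}x_{I\setminus c}x_{I\setminus c'} .$$

For $c\ne c'$ the summand is a tensor of bounded norm, and is negligible after division by $\sqrt N$. The terms $c=c'$, divided by $\sqrt N$, are tensor products of $N^{-1/2}(G_{jj})_j$ with $p-1$ copies of $x\circ x$. By (4.2) and (4.3), these vectors are within $o(1)$ of $\chi(a)\mathbf u$ and $a\circ a$. This proves the first half of (4.8).

For the second half, note that $\sum_i|x_i|^k$ is at most $N$, $\sqrt N$ and $1$ for $k=0$, $k=1$ and $k\ge2$ respectively. In

$$
\sum_IT[g_I,g_I,g_I]=\sum_{c,c',c''}\sum_IT_{i_ci_{c'}i_{c''}}\,x_{I\setminus c}x_{I\setminus c'}x_{I\setminus c''},
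$$

the inner sum is therefore $O(\sqrt N)$ unless $c=c'=c''$. In that case it is bounded by $\sum_j|T_{jjj}|=o(N)$. Next,

$$
\sum_IK_I[Gg_I,Gg_I]=\sum_{d\ne d'}\sum_{c,c'}\sum_IG_{i_di_c}G_{i_{d'}i_{c'}}\,x_{I\setminus\{d,d'\}}x_{I\setminus c}x_{I\setminus c'} .
$$

The inner sum is $O(\sqrt N)$ unless $c,c'\in\{d,d'\}$. In the remaining cases it equals $(\sum_ix_i^3)^{p-2}$ times

$$
\begin{cases}
\sum_{i,j}G_{ii}G_{ij}x_j^2=O(\sqrt N),&c=c',\\[2pt]
\sum_{i,j}G_{ij}^2x_ix_j=O(1),&(c,c')=(d',d),\\[2pt]
\big(\sum_iG_{ii}x_i\big)^2=N\chi(a)^2\langle\mathbf u,a\rangle^2+o(N),&(c,c')=(d,d').
\end{cases}
$$

There are $p(p-1)$ pairs $(d,d')$, and $\sum x_i^3=\sum a_i^3+o(1)$. With (4.5), this proves (4.8).

By (4.7), the two differences in (4.8) have bounded second derivatives in $\vartheta$, the first one in Euclidean norm. Their first derivatives at zero are therefore $o(1)$. Now apply (4.6). ∎

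### 4.3. Joint distribution

The Gaussian case is proved in Section S.2.

**Proposition 4.4** (Gaussian noise). *If $W$ is Gaussian, then*

$$
\mathbb E\big[\omega\,\mathrm e^{\mathrm i\Psi}\big]=\exp\Big(-\tfrac12\big(\mathcal V^{\mathrm G}_{\mathbf s}-|\mathcal D_{\mathbf s}P|^2\big)\Big)+o(1).
$$

We use the cumulant expansion formula [13], in the localized form stated in the supplement of [12]. If $\xi$ is centered with variance one, $f\in C^4(\mathbb R)$ has bounded derivatives, and $M\ge1$, then

$$
\mathbb E[\xi f(\xi)]=\sum_{k=1}^3\frac{\kappa_{k+1}(\xi)}{k!}\mathbb Ef^{(k)}(\xi)+R,\tag{4.9}
$$

where

$$|R|\le C\,\mathbb E|\xi|^5\sup_{|z|\le M}|f^{(4)}(z)|+C\,\mathbb E\big[|\xi|^5\mathbb 1_{|\xi|>M}\big]\sup_{z}|f^{(4)}(z)| .$$

*Proof of Theorem 2.3.* Let $W^{\mathrm G}$ be an independent standard Gaussian tensor, and put $W^\tau=\sqrt\tau\,W+\sqrt{1-\tau}\,W^{\mathrm G}$. These tensors satisfy Assumption 1 uniformly in $\tau\in[0,1]$, so we may choose $\varepsilon_N$ such that $W^\tau\in\mathcal G$ w.o.p. uniformly in $\tau$. Set

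$$F=\omega\,\mathrm e^{\mathrm i\Psi},\qquad\theta=\mathcal D_{\mathbf t}P,\qquad\varphi(\tau)=\mathbb E\big[F(W^\tau)\,\mathrm e^{\mathrm i\langle\theta,W\rangle}\big].$$

Only $F$ is interpolated. The weight $\mathrm e^{\mathrm i\Theta_{\mathbf t}}$ is always evaluated at $W$.

Differentiate in $\tau$, integrate by parts in $W^{\mathrm G}$, and apply (4.9) to each $W_I$ with $M=N^{1/100}$. With $D_I=\sqrt\tau\,\partial_I+\mathrm i\theta_I$, we obtain

$$
2\sqrt\tau\,\varphi'(\tau)=\sum_I\mathbb E\Big[\mathrm e^{\mathrm i\Theta_{\mathbf t}}\Big(\mathrm i\theta_I+\frac{\kappa_3}2D_I^2+\frac{\kappa_4}6D_I^3\Big)\partial_IF(W^\tau)\Big]+\mathcal R .\tag{4.10}
$$

The derivatives of $F$ are polynomially bounded. We may therefore restrict all expectations to the event that $W^\tau\in\mathcal G$ and $\max_I|W_I|\le M$.

On this event, $D_I^k\partial_IF$ equals $F$ times a polynomial in $\theta_I$ and the $\partial_I^j\Psi$. Give these variables weights $1$ and $j$ respectively. Each monomial has weight $k+1$ and contains at least one derivative of $\Psi$. By Proposition 4.3, its absolute values sum over $I$ to $o(1)$ in each of the following cases.

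1. It contains $\partial_I^4\Psi$ or $\partial_I^5\Psi$. The absolute values of these sum to $O(N^{-1/2})$, and the other factors are bounded.
2. It contains $\partial_I^3\Psi$ and another factor. Use Cauchy–Schwarz and $|\Psi_3|\le CN^{-1/2}$.
3. It has at least three factors among $\theta_I$, $\partial_I\Psi$ and $\partial_I^2\Psi$. One factor is uniformly $o(1)$, and two others have bounded Euclidean norm.

Every monomial of weight five falls under one of these cases. In $\mathcal R$, such monomials are evaluated after changing the entry $I$ by at most $2M$. The bounds of Proposition 4.3(ii) persist, and $\partial_I\Psi$ changes by at most $CM\beta_I$. The same three estimates show that the additional terms total $O(M^5N^{-1/2})$. Hence $\mathcal R=o(1)$.

The sums that remain in (4.10) are

$$
\langle\theta,\Psi_1\rangle,\qquad\langle\Psi_1,\Psi_2\rangle,\qquad\sum_I\partial_I^3\Psi,\qquad\langle\theta,\Psi_2\rangle,\qquad|\Psi_2|^2 .
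$$

The first two are $o(1)$ by Proposition 4.3(i) and (iii). The third and fourth come from $D_I^2\partial_IF$, with coefficients $\mathrm i\tau$ and $-2\sqrt\tau$. The fifth comes from $D_I^3\partial_IF$, with coefficient $-3\tau^{3/2}$. Using Proposition 4.3(iii), we find, uniformly in $\tau$,

$$
\varphi'(\tau)=\Big(\frac{3\mathrm i}2\sqrt\tau\,\mathcal L_{\mathbf s}-\mathcal W_{\mathbf s\mathbf t}-\frac{\kappa_4\tau}4|\mathcal D_{\mathbf s}S|^2\Big)\varphi(\tau)+\tau^{-1/2}\,o(1).
$$

Integration gives

$$
\varphi(1)=\exp\Big(\mathrm i\mathcal L_{\mathbf s}-\mathcal W_{\mathbf s\mathbf t}-\frac{\kappa_4}8|\mathcal D_{\mathbf s}S|^2\Big)\varphi(0)+o(1).
$$

Here $\varphi(1)=\mathrm e^{\mathrm i\mathcal L_{\mathbf s}}\,\mathbb E\,\mathrm e^{\mathrm i(\Phi_{\mathbf s}+\Theta_{\mathbf t})}+o(1)$, and $\varphi(0)=\mathbb EF(W^{\mathrm G})\,\mathbb E\,\mathrm e^{\mathrm i\Theta_{\mathbf t}}$ by independence. Proposition 4.4 completes the proof. ∎

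# Supplementary Material

Section S.1 proves Proposition 4.1, and Section S.2 proves Proposition 4.4.

## S.1. Isotropic law

### S.1.1. Comparison of maxima

Let $k\in\{1,2\}$, and let $U$ be a deterministic subspace of dimension at most three with a given orthonormal basis. For $\mathbf x=(x^1,\dots,x^k)\in\mathbb S^k$, let $f(\mathbf x)$ be a continuous function, not depending on $N$, of $\langle x^1,x^k\rangle$ and the coordinates of the projections $\operatorname{proj}_Ux^b$. Define

$$
E(W)=\max_{\mathbf x\in\mathbb S^k}\Big\{N^{-1/2}\sum_b\langle W,P(x^b)\rangle+f(\mathbf x)\Big\}.
$$

**Lemma S.1.** *If $W$ and $W'$ satisfy Assumption 1, then for every $\varepsilon>0$ we have $|E(W)-\mathbb EE(W')|\le\varepsilon$ w.o.p.*

First-order universality on the sphere is due to [16]. We need arbitrary $U$, two replicas and overwhelming probability, and we give a direct proof. It separates the large coordinates, as in [15], and uses Lindeberg's method for a smoothed maximum, as in [5].

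*Proof.* We may take $W$ and $W'$ independent. Put $\rho=N^{-9/20}$.

*Step 1: cells.* Consider sets $J\subset\{1,\dots,N\}$ with $|J|\le2N^{9/10}$, and tuples $\mathbf y$ of vectors in the unit ball of $\mathbb R^J$ with coordinates in $N^{-2p}\mathbb Z$. There are at most $\exp(CN^{9/10}\log N)$ pairs $(J,\mathbf y)$.

For $j=1,2$, let $\mathcal A_j(J,\mathbf y)$ consist of the $\mathbf x\in\mathbb S^k$ whose coordinates in $J$ round towards zero to $\mathbf y$, and whose other coordinates are at most $j\rho$ in absolute value. The cells $\mathcal A_1$ cover $\mathbb S^k$, and we keep only the pairs for which $\mathcal A_1$ is nonempty. Write $z^b$ for the part of $x^b$ outside $J$, and set

$$
\mathcal E_j(W)=\sup_{\mathbf x\in\mathcal A_j(J,\mathbf y)}\Big\{N^{-1/2}\sum_b\langle W,P(y^b+z^b)\rangle+f(\mathbf x)\Big\}.
$$

Rounding changes the objective by at most $CN^{-2p}|W|$, which is negligible.

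The functions $E$ and $\mathcal E_j$ are convex and $2N^{-1/2}$-Lipschitz in $W$. Talagrand's inequality [19] says that a convex $L$-Lipschitz function of independent variables bounded by $M$ deviates from its mean by more than $\varepsilon$ with probability at most $C\exp(-c\varepsilon^2/(LM)^2)$. Truncating the entries at $M=N^{1/100}$ leaves $W$ unchanged w.o.p. and changes the means by $o(1)$. The resulting bound $C\exp(-c\varepsilon^2N^{49/50})$ permits a union over all pairs. Hence, w.o.p.,

$$
|E(W)-\mathbb EE(W)|\le\varepsilon,\qquad E(W)\le\max_{J,\mathbf y}\mathbb E\mathcal E_1(W)+\varepsilon .
$$

Also $\mathbb E\mathcal E_2(W')\le\mathbb EE(W')+o(1)$. Since $W$ and $W'$ can be exchanged, it suffices to prove, uniformly in $(J,\mathbf y)$, that

$$
\mathbb E\mathcal E_1(W)\le\mathbb E\mathcal E_2(W')+o(1).\tag{S.1}
$$

*Step 2: entries with at least two indices outside $J$.* Replace the cell by an $N^{-2p}$-net of cardinality at most $\exp(CN\log N)$. Replace the maximum by $\varrho^{-1}\log\sum\exp(\varrho\,\cdot)$ with $\varrho=N\log^2N$. These changes alter $\mathbb E\mathcal E_j$ by $o(1)$.

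Put $\bar y_i=\max_b|y^b_i|$ for $i\in J$ and $\bar y_i=2\rho$ otherwise. The third derivative of the smoothed maximum in $W_I$ is at most $C\varrho^2N^{-3/2}\bar y_I^3$. Moreover,

$$\sum_{i\in J}\bar y_i^3\le2,\qquad\sum_{i\notin J}\bar y_i^3\le8N^{-7/20}.$$

We now replace, one at a time, all entries with at least two indices outside $J$ by independent standard Gaussian variables. The first two moments match, so the expectation changes by at most $C\varrho^2N^{-3/2}N^{-7/10}=o(1)$. We make this replacement in both $W$ and $W'$.

*Step 3: the other entries.* The entries with all indices in $J$ contribute a centered term that is constant on the cell, so they do not affect the expectation. The entries with exactly one index outside $J$ contribute $\sum_b\langle\xi^b,z^b\rangle$ for some random vectors $\xi^b\in\mathbb R^{J^c}$. The rows of the matrix $\sqrt N(\xi^1,\dots,\xi^k)$ are independent and centered, with covariance

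$$\Sigma=\big(p\langle y^b,y^{b'}\rangle^{p-1}\big)_{b,b'} .$$

Write $\Sigma=\Lambda^\top\Lambda$ with $\Lambda$ of full row rank. Then $(\xi^1,\dots,\xi^k)=\Gamma\Lambda$, where $\sqrt N\Gamma$ has independent, centered, isotropic rows. Each entry of $\sqrt N\Gamma$ is a linear combination of entries of $W$ with a unit coefficient vector, so its moments are bounded. Define $\Gamma'$ from $W'$ in the same way. By Rosenthal's and Markov's inequalities, w.o.p. all entries of $\Gamma$ and $\Gamma'$ are at most $N^{-49/100}$ in absolute value, and

$$
\Gamma^\top\Gamma,\ \Gamma'^\top\Gamma'=\mathrm{Id}+o(1),\qquad\Gamma^\top\Gamma'=o(1),\qquad\operatorname{proj}_U\Gamma,\ \operatorname{proj}_U\Gamma'=o(1).
$$

On this event put $\Omega=\Gamma-\Gamma'$, and consider the reflection

$$R=\mathrm{Id}-2\Omega(\Omega^\top\Omega)^{-1}\Omega^\top .$$

If $\Sigma=0$, take $R=\mathrm{Id}$. The map $R$ fixes $\mathbb R^J$ and satisfies $R\Gamma=\Gamma'+o(1)$. For every unit vector $x$,

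$$\|Rx-x\|_\infty\le CN^{-49/100}\le\rho,\qquad|\operatorname{proj}_U(Rx-x)|=o(1).$$

Thus $R$ maps $\mathcal A_1$ into $\mathcal A_2$ and changes $f$ by $o(1)$. It carries the linear term of $W$ to that of $W'$, up to $o(1)$. Conditionally on $\Gamma$ and $\Gamma'$, the Gaussian part introduced in Step 2 has a law invariant under $R$. The complementary event contributes $o(1)$ to the expectations, by Cauchy–Schwarz. This proves (S.1). ∎

### S.1.2. The Gaussian landscape

In this subsection $W$ is Gaussian, and $X(x)=N^{-1/2}\langle W,P(x)\rangle$. The following bounds are zero-temperature, replica-symmetric forms of the interpolation bounds of Guerra and Talagrand. The condition $\Delta>0$ corresponds to the trivialization condition for spherical spin glasses in an external field [2, 6].

**Lemma S.2.** *Let $\varepsilon>0$ and $\dim U\le3$. With probability tending to one,*

$$
X(x)\le\sqrt{p(1-|\operatorname{proj}_Ux|^2)}+\varepsilon\qquad\text{for all }x\in\mathbb S,\tag{S.2}
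$$

*and, for all $x^1,x^2\in\mathbb S$ with $m_b=\langle x^b,v\rangle\in[q-\delta,q+\delta]$,*

$$
X(x^1)+X(x^2)\le\sqrt{p\big(r_1^2+r_2^2+2r_1r_2\cos(\alpha-\beta)\big)}+\varepsilon .\tag{S.3}
$$

*Here $r_b=\sqrt{1-m_b^2}$, the angle $\alpha\in[0,\pi]$ is given by $\cos\alpha=\langle x^1,x^2\rangle^{p-1}$, and $\beta\in[0,\pi]$ is the angle between the projections of $x^1$ and $x^2$ on $v^\perp$.*

*Proof.* For (S.3), take $U=\operatorname{span}(v)$. Fix an orbit of $k$-tuples under the orthogonal maps that fix $U$ pointwise. Let $Q$ be its Gram matrix, $Q^\perp$ the Gram matrix of the projections on $U^\perp$, and $A=(pQ_{bb'}^{p-1})_{b,b'}$, which is positive semidefinite.

We compare $\sqrt N\sum_bX(x^b)$ with $\sum_b\langle g^b,x^b\rangle$, where the centered Gaussian vectors $g^b$ have cross-covariances $A_{bb'}\mathrm{Id}$. For two tuples in the orbit with cross inner products $Q'_{bb'}$, the variances of the increments satisfy

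$$
2\sum_{b,b'}\big(Q_{bb'}^p-Q'^{\,p}_{bb'}\big)\le2\sum_{b,b'}A_{bb'}\big(Q_{bb'}-Q'_{bb'}\big).
$$

For $k=1$ this is the inequality $1-t^p\le p(1-t)$ on $[-1,1]$. For $k=2$, all the inner products are nonnegative because $m_b>1/\sqrt2$, and we use the convexity of $t^p$ on $[0,1]$.

The components in $U$ contribute a centered term that is constant on the orbit. The maximum of the rest of the linear process is at most the nuclear norm of $(g^1,\dots,g^k)(Q^\perp)^{1/2}$. The Sudakov–Fernique and Jensen inequalities therefore give

$$
\mathbb E\max_{\text{orbit}}\sum_bX(x^b)\le\operatorname{tr}\big((Q^\perp)^{1/2}A(Q^\perp)^{1/2}\big)^{1/2}.
$$

For $k=1$ this is the bound in (S.2). For $k=2$, its square is $\operatorname{tr}(AQ^\perp)+2\sqrt{\det A\det Q^\perp}$, which gives the bound in (S.3). Gaussian concentration now proves each claim on a single orbit.

The case $U=\{0\}$, applied to $\pm W$, shows by polarization that $X$ is $C$-Lipschitz with probability tending to one. Every orbit has a representative in a fixed subspace of dimension $\dim U+k$. The maximum over the orbit is then Lipschitz in that representative, and the upper bounds are continuous in it. A finite net of representatives completes the proof. ∎

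*Proof of Proposition 4.1.* Each of (a), (b) and (c) concerns a maximum of the form $E(W)$, applied to $\pm W$ in case (a). Uniformity in $h$ follows from a finite net, because $\mathcal F$ and $\mathcal F_*$ are 1-Lipschitz. By Lemma S.1, it suffices to prove the three assertions for Gaussian noise, with probability tending to one. Rotation invariance makes the conclusions uniform in $v$ and $U$. Assertion (a) follows from (S.2).

*Localization.* Apply (2.1) with strengths $\lambda\pm\sigma$, for small fixed $\sigma>0$. Since $\ell'=q^p$, we get, simultaneously for all $x\in\mathbb S$,

$$
\langle Y,P(x)\rangle\le\ell-\sigma|m^p-q^p|+C\sigma^2+o(1).
$$

If $|m-q|\ge\delta$, then either $|m^p-q^p|$ is bounded below, or $p$ is even and $m_-\ge1/2$. Taking $\sigma$ small, we find $c_1>0$ such that

$$
H\le\ell+o(1)\ \text{ on }\mathbb S,\qquad H(x)\le\ell-c_1\ \text{ if }|m-q|\ge\delta .\tag{S.4}
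$$

*Proof of (b).* If $4\eta\le c_1$, then (S.4) handles every pair with some $|m_b-q|\ge\delta$. For the other pairs, put $d=|\alpha-\beta|+|m_1-q|+|m_2-q|$. By (S.3) and (4.1),

$$H(x^1)+H(x^2)\le2\ell-cd^2+\varepsilon .$$

On the other hand,

$$4\sin^2(\alpha/2)=2\big(1-\langle x^1,x^2\rangle^{p-1}\big)\le(p-1)|x^1-x^2|^2 ,$$

and therefore

$$
|x^1-x^2|\le2r\sin(\beta/2)+Cd\le2r\sin(\alpha/2)+C'd\le r\sqrt{p-1}\,|x^1-x^2|+C'd .
$$

Since $\Delta>0$, we have $r\sqrt{p-1}<1$, so $|x^1-x^2|\le Cd$. This proves (b) for a small $\eta$ that does not depend on $\varepsilon$.

*Proof of (c).* Let $h\in U$ and $|h|\le c_0<c_1/3$. By (2.1) and (S.4), any maximizer defining $\mathcal F(h)$ has $|m-q|\le\delta$. Then (S.2) gives $\mathcal F(h)\le\mathcal F_*(h)+\varepsilon$.

For the lower bound, put $a=a(h)\in U$. If $c_0$ is small, then $|a|=q(\lambda')$ for some $\lambda'>\lambda_c$. Apply (2.1) to the same noise, with strength $\lambda'$ and direction $a/|a|$. We obtain $x\in\mathbb S$ such that

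$$\langle x,a/|a|\rangle\to|a|,\qquad X(x)\to\sqrt{p(1-|a|^2)} .$$

For even $p$ the sign of the overlap is ours to choose, and for odd $p$ a negative sign would contradict (S.2). Again by (S.2), $|\operatorname{proj}_Ux|\le|a|+o(1)$, so $\operatorname{proj}_Ux=a+o(1)$. Evaluating the objective at $x$ gives

$$\mathcal F(h)\ge\gamma(a)+\langle h,a\rangle-o(1)=\mathcal F_*(h)-o(1).\qquad∎$$

## S.2. Gaussian noise

We prove Proposition 4.4 by integrating the critical point equations by parts. This was done at first order in [7, 17]. Here we keep the terms of order $N^{-1/2}$.

For a tensor valued function $u$ of the Gaussian tensor $W$, put $Z(u)=\langle W,u\rangle-\operatorname{div}u$. Gaussian integration by parts gives, for smooth $u$ and $f$ with bounded derivatives,

$$
\mathbb E[Z(u)f]=\mathbb E\langle u,\nabla f\rangle,\qquad\mathbb EZ(u)^2\le\mathbb E|u|^2+\mathbb E\|\nabla u\|_{\mathrm{HS}}^2 .\tag{S.5}
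$$

Our fields are defined on $\mathcal G^+$, and we apply (S.5) after multiplying them by $\omega$.

### S.2.1. Three divergences

Write $P'$ and $P''$ for the derivatives of $P$ at the maximizer $x$. For $y,y'\perp x$ and arbitrary $z,z'$, direct expansion gives

$$
\begin{gathered}
\langle P'z,P'y\rangle=p\langle z,y\rangle,\qquad\langle P'z,P''[y,y']\rangle=0,\\
\langle P''[z,z'],P''[y,y']\rangle=p(p-1)\big(\langle z,y\rangle\langle z',y'\rangle+\langle z,y'\rangle\langle z',y\rangle\big).
\end{gathered}\tag{S.6}
$$

For a bounded deterministic vector $y$, define

$$
u_0=P(x),\qquad u_y=P'\big(y-\langle y,x\rangle x\big),\qquad(u_*)_I=N^{-1}\operatorname{tr}(GK_I).
$$

These are functions of $(h,W)$, which we evaluate at $h=0$. Put $\hat\chi=N^{-1}\operatorname{tr}G$, and write $Z_0,Z_y,Z_*$ for the corresponding variables $Z(u)$.

**Lemma S.3.** *On $\mathcal G^+$,*

$$
\operatorname{div}u_0=p\sqrt N\hat\chi,\qquad\operatorname{div}u_y=-p\langle y,x\rangle\sqrt N\hat\chi,\qquad\operatorname{div}u_*=p(p-1)\sqrt N\hat\chi^2+O(N^{-1/2}).
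$$

*Moreover, $\mathbb E[\omega^2(Z_0^2+Z_y^2)]\le C$ and $\mathbb E[\omega^2Z_*^2]\le C/N$.*

*Proof.* By (4.4), the Jacobian of $u_0$ or $u_y$ in $W$ is $J_1=N^{-1/2}(\partial_hu)P'^\top$. The Jacobian of $u_*$ is $J_1+J_2$, where

$$(J_2)_{I'I}=N^{-3/2}\operatorname{tr}(GK_IGK_{I'}) .$$

In each case $\operatorname{tr}J_1=N^{-1/2}\operatorname{tr}(P'^\top\partial_hu)$. Using (S.6), $\partial_hx=G$ and $Gx=0$, we find

$$
P'^\top\partial_hu_0=pG,\qquad P'^\top\partial_hu_y=-p\langle y,x\rangle G-p^2x(Gy)^\top,\qquad P'^\top\partial_hu_*=-\frac{2p(p-1)}NG^2 .
$$

For the last formula, differentiate in $h$ the identity $P'^\top u_*=0$, which follows from (S.6). The last identity of (S.6), applied in an eigenbasis of $G$, also gives

$$\operatorname{tr}J_2=p(p-1)N^{-3/2}\big[(\operatorname{tr}G)^2+\operatorname{tr}G^2\big].$$

This proves the three divergence formulas.

The fields $u_0$ and $u_y$ are bounded, and their Jacobians have rank at most $N$ and operator norm $O(N^{-1/2})$. For $u_*$, both $|u_*|$ and the operator norm of $\partial_hu_*$ are $O(N^{-1/2})$, because $G$ and $T[z]$ have Hilbert–Schmidt norm $O(\sqrt N)$ for unit $z$. So $J_1$ has rank at most $N$ and norm $O(N^{-1})$, while $J_2$ has rank at most $N^2$ and norm $O(N^{-3/2})$. The moment bounds now follow from (S.5). ∎

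### S.2.2. Linearization

*Proof of Proposition 4.4.* At $h=0$ we have the exact identities

$$
\hat\ell=H(x),\qquad\big\langle\nabla H(x),\,y-\langle y,x\rangle x\big\rangle=0,\qquad\operatorname{tr}\big[G\big(p\hat\ell\,\mathrm{Id}-\nabla^2H(x)\big)\big]=N-1 .
$$

The last one comes from differentiating in $h$ the Lagrange equation, whose multiplier at $h=0$ is $p\hat\ell$. The noise enters these identities through $\langle W,u_0\rangle$, $\langle W,u_y\rangle$ and $\langle W,u_*\rangle$. Taking $y=v$ and $y=w_\perp$, Lemma S.3 turns them into

$$
\begin{aligned}
\hat\ell-\lambda m^p-p\hat\chi&=N^{-1/2}Z_0,\\
pm\hat\chi-p\lambda m^{p-1}(1-m^2)&=N^{-1/2}Z_v,\\
p\hat\ell\hat\chi-p(p-1)\hat\chi^2-1&=N^{-1/2}Z_*+O(N^{-1}),\\
p(\lambda m^p+\hat\chi)\langle w_\perp,x\rangle&=N^{-1/2}Z_{w_\perp}.
\end{aligned}\tag{S.7}
$$

By Proposition 4.1(c) and Lemma 4.2, $(\hat\ell,m,\hat\chi)=(\ell,q,\chi_0)+o(1)$ on $\mathcal G^+$. We have

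$$p\lambda q^{p-2}=1/\chi_0,\qquad p\chi_0^2=r^2,\qquad p\ell\chi_0=1+(p-1)r^2 .$$

Hence the first three left-hand sides of (S.7) vanish at $(\ell,q,\chi_0)$. Linearizing there and dropping the negligible right-hand side of the third equation gives the system

$$
\dot\ell-\frac q{\chi_0}\dot m-p\dot\chi=Z_0,\qquad\frac{2-pr^2}{\chi_0}\dot m+pq\dot\chi=Z_v,\qquad r^2\dot\ell+\Delta\dot\chi=0 .
$$

Since $(1+r^2)(2-pr^2)-pq^2r^2=2\Delta\ne0$, this system is invertible, and

$$
\dot\ell=\Big(1-\frac{pr^2}2\Big)Z_0+\frac q2Z_v,\qquad\dot m=\frac{\chi_0}{2\Delta}\big(pqr^2Z_0+(1+r^2)Z_v\big).
$$

Write the nonlinear equations using the integral form of the mean value theorem. Their coefficient matrix then differs from the one above by $o(1)$, uniformly on $\mathcal G^+$. Also $p(\lambda q^p+\chi_0)=1/\chi_0$. The moment bounds of Lemma S.3 therefore give $\mathbb E[\omega|\Xi_{\mathbf s}-Z(u)|]=o(1)$, where

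$$
u=s\Big[\Big(1-\frac{pr^2}2\Big)u_0+\frac q2u_v\Big]+\frac{w_v\chi_0}{2\Delta}\big[pqr^2u_0+(1+r^2)u_v\big]+\chi_0u_{w_\perp}.
$$

Since $\nabla\Xi_{\mathbf s}=sP(x)+P'Gw$, equations (S.6) and (4.2) yield

$$\langle u_0,\nabla\Xi_{\mathbf s}\rangle=s,\qquad\langle u_y,\nabla\Xi_{\mathbf s}\rangle=p\langle y,Gw\rangle=p\langle y,\Pi w\rangle+o(1)$$

for $y\in\{v,w_\perp\}$. Substituting, we obtain $\langle u,\nabla\Xi_{\mathbf s}\rangle=\mathcal V^{\mathrm G}_{\mathbf s}+o(1)$.

By (S.5), the function $\psi(\tau)=\mathbb E[\omega\,\mathrm e^{\mathrm i\tau\Xi_{\mathbf s}}]$ satisfies $\psi'(\tau)=-\tau\mathcal V^{\mathrm G}_{\mathbf s}\psi(\tau)+o(1)$ on $[0,1]$. As $\psi(0)=1+o(1)$,

$$
\mathbb E\big[\omega\,\mathrm e^{\mathrm i\Xi_{\mathbf s}}\big]=\exp(-\mathcal V^{\mathrm G}_{\mathbf s}/2)+o(1).\tag{S.8}
$$

Finally, let $\tilde\psi(\tau)=\mathbb E[\omega\,\mathrm e^{\mathrm i(\Psi+\tau\Theta_{\mathbf s})}]$. Apply (S.5) to the constant field $\mathcal D_{\mathbf s}P$, and use $\langle\Psi_1,\mathcal D_{\mathbf s}P\rangle=o(1)$ from Proposition 4.3(i). This gives

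$$\tilde\psi'(\tau)=-\tau|\mathcal D_{\mathbf s}P|^2\tilde\psi(\tau)+o(1),\qquad\text{so}\qquad\tilde\psi(0)=\exp\big(|\mathcal D_{\mathbf s}P|^2/2\big)\tilde\psi(1)+o(1).$$

Since $\tilde\psi(1)$ is the left-hand side of (S.8), the proposition follows. ∎
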